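\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dH}{{\sf d_H}}
\newcommand{\KL}{{\sf D_{KL}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Community Recovery in Hypergraphs:\\ Sharp Limits for Arbitrary Hyperedge Size and Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the generalized censored block model, $n$ nodes form two hidden communities, and one observes noisy one-bit measurements on randomly sampled sets of $d$ nodes. A \emph{homogeneity} measurement tells whether the set lies inside one community. A \emph{parity} measurement gives the sum of its labels modulo $2$. Ahn, Lee and Suh found the number of measurements needed for exact recovery when $d$ and the noise rate are constants. For growing $d$ they determined the parity limit up to a constant factor, conjectured its exact value, and left the homogeneity case open. We determine both limits, including the leading constants, when $d$ and the noise rate vary arbitrarily with $n$. The parity result proves the conjecture. The homogeneity limit involves a third obstruction besides the coupon-collector and capacity bounds, which appears at low noise once $d$ exceeds $\sqrt n$. For every fixed positive noise rate we also find the optimal error probability of both models up to $o(1)$, at every sample size.
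\end{abstract}

\section{Introduction}

Community recovery asks for a hidden partition of a set of objects, given noisy information on how the objects relate. In the censored block model, each piece of information concerns a pair of objects~\cite{ABBS}. In subspace clustering, channel coding and crowdsourced classification, one measurement may involve many objects, and their number is often a design parameter.

Ahn, Lee and Suh~\cite{ALS} introduced the generalized censored block model (GCBM) for this situation. Each of $n$ nodes carries a binary label, and each set of $d$ nodes is sampled with probability $p$. A sampled set returns one bit, which is flipped with probability $\theta$. The bit is either
\begin{itemize}
\item \emph{the homogeneity measurement}, equal to $1$ exactly when the $d$ labels agree; or
\item \emph{the parity measurement}, equal to the sum of the $d$ labels modulo $2$.
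\end{itemize}
For constant $d$ and $\theta$, they found the sharp limit on the sample complexity $m=p\binom nd$ in both cases. To choose $d$ well, however, one needs the limit when $d$ grows and $\theta$ changes with it. This paper provides that limit.

\subsection{Main contributions}

Let $\gamma=(\sqrt{1-\theta}-\sqrt\theta)^2$. Let $\rho$ be the fraction of $d$-sets that are homogeneous under a balanced labeling, or $\rho=1/2$ in the parity case. Let $I$ be the mutual information, in nats, across a binary symmetric channel (BSC) with crossover probability $\theta$ and ${\sf Bern}(\rho)$ input. For arbitrary sequences $d=d(n)$ and $\theta=\theta(n)$ we obtain the following limits.
\begin{itemize}
\item (Homogeneity, Theorem~\ref{thm:hom}) If $d=o(n)$, the limit is
$\max\big\{\frac{n\log\max\{\sqrt n,\,d\}}{\rho\gamma d},\ \frac{n\log 2}{I}\big\}$.
The theorem covers the whole range $2\le d<n/2$.
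\item (Parity, Theorem~\ref{thm:par}) If $d\le n/2$, the limit is
$\max\big\{\frac{n\log n}{\gamma d},\ \frac{n\log2}{I}\big\}$,
as conjectured in~\cite[Sec.~VIII]{ALS}. The theorem covers $2\le d\le n-2$.
\end{itemize}
For fixed $\theta\in(0,1/2)$ we go beyond the leading constant. Theorem~\ref{thm:window} shows that in both models the optimal success probability is, up to $o(1)$, the product of a Gumbel factor and a Gaussian factor. This refines the results of~\cite{ALS} for constant $d$ as well. Table~\ref{table} gives a summary.

\begin{table}[t]
\caption{{\bf Limits on the sample complexity $m=p\binom nd$.} The last column is shown for $d=o(n)$; larger $d$ is covered in Sec.~\ref{sec:main}.}
\label{table}
\centering
\renewcommand{\arraystretch}{2}
\begin{tabular}{|c||c|c|c|}
\hline
 & constant $d$ \cite{ALS} & growing $d$ \cite{ALS} & arbitrary $d(n)$, $\theta(n)$ (this paper)\\
\hline\hline
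Homogeneity & $\frac{2^{d-2}n\log n}{\gamma d}$ & open & $\max\left\{\frac{n\log\max\{\sqrt n,d\}}{\rho\gamma d},\ \frac{n\log2}{I}\right\}$\\
Parity & $\frac{n\log n}{\gamma d}$ & up to a constant factor & $\max\left\{\frac{n\log n}{\gamma d},\ \frac{n\log2}{I}\right\}$\\
\hline
\end{tabular}
\end{table}

\subsection{Related work}

\subsubsection{The $d=2$ case}
The exact recovery limit of the censored block model is due to~\cite{ABBS,HWX}. For the planted bisection model, Mossel, Neeman and Sly~\cite{MNS} give a necessary and sufficient condition for exact recovery. It contains a $\frac12\log\log n$ correction of the kind that appears in Theorem~\ref{thm:window}.

\subsubsection{The homogeneity measurement case}
The closest result is~\cite[Theorem~1]{ALS}. Sharp limits have since been found for hypergraph stochastic block models~\cite{KBG,ZT} and for a censored variant~\cite{YZZ}. These results concern hyperedges of constant size. We know of no earlier sharp limit for homogeneity measurements of growing size.

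\subsubsection{The parity measurement case}
For growing $d$, \cite[Theorem~3]{ALS} shows that the conjectured limit is necessary when $\theta$ is fixed. It also shows that $(1+\epsilon)\max\{\frac{5n\log n}{2\gamma d},\frac{5n\log2}{\gamma}\}$ samples suffice, which exceeds the limit by a factor of at least $5/2$. Kim and Chung~\cite{KC} find the sharp limit for mixtures of bounded degrees and noise rates. Chung et al.~\cite{CLKH} treat growing degree under erasures, up to constant factors.

The model is an ensemble of low-density generator matrix (LDGM) codes. The mutual information of such codes at constant degree is studied in~\cite{AM,BJ}. Other sparse generator ensembles are known to achieve capacity~\cite{Kak,PMP,WMM}. Recent work on noisy $k$-XOR~\cite{Mao,SH} mainly concerns the trade-off between samples and running time, which we do not address.

\subsubsection{Other relevant problems}
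Several of our tools are borrowed. Treating nearby codewords by a union bound and distant ones by random coding is a standard device~\cite{SF,MB}. The information-density bounds and the Gaussian approximation follow~\cite{VH,PPV}. The third obstruction in the homogeneity case resembles Bernoulli group testing, where poorly covered items can keep a random design from reaching the counting bound~\cite{Ald}.

\subsection{Paper organization}
Sec.~\ref{sec:model} defines the model and Sec.~\ref{sec:main} states the results. The three theorems are proved in Sec.~\ref{pf:hom}, \ref{pf:par} and~\ref{pf:window}. Sec.~\ref{sec:concl} lists what remains open. All lemmas are proved in Appendix~\ref{app}.

\subsection{Notations}
Logarithms are natural, and $h(x)=-x\log x-(1-x)\log(1-x)$. We write $H(x)=h(x)/\log 2$ for the entropy in bits, $\KL(x\|y)$ for the divergence of ${\sf Bern}(x)$ from ${\sf Bern}(y)$, and $\Phi$ for the standard normal distribution function. The indicator vector of $S\subset[n]$ is $\one_S$; also $\one=\one_{[n]}$ and $\mathbf e_i=\one_{\{i\}}$. Asymptotic notation refers to $n\to\infty$, and $x\sim y$ means $x/y\to1$. An event holds \emph{whp} if its probability tends to $1$. Inequalities are asserted for sufficiently large $n$.

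\section{Generalized censored block models}\label{sec:model}

The unknown label vector is $\X\in\{0,1\}^n$. There are $N=\binom nd$ subsets of $[n]$ of size $d$, called hyperedges. Each is placed in the sample $\cE$ independently with probability $p\in(0,1]$, and $m=pN$. For $E\in\cE$ we observe
\[
Y_E=f_E(\X)\oplus Z_E,\qquad Z_E\ \text{i.i.d.}\ {\sf Bern}(\theta),\qquad 0\le\theta<\tfrac12 .
\]
In the homogeneity case $f_E(\X)=\mathbb I\{\X\text{ is constant on }E\}$. In the parity case $f_E(\X)=\bigoplus_{i\in E}X_i$. A decoder $\psi$ sees $(\cE,\Y)$ and may be randomized. As in~\cite{ALS}, we study the minimax error probability
\[
P_e^*=\inf_\psi\max_{\X\in\{0,1\}^n}\Pr\big(\psi(\cE,\Y)\notin\{\X,\X\oplus\one\}\big).
\]
Both even and odd $d$ are allowed.

Put $a=\lceil n/2\rceil$ and $b=\lfloor n/2\rfloor$, and call a vector \emph{balanced} if it has $a$ zeros and $b$ ones. Define
\begin{align*}
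\text{homogeneity:}\quad&K=\binom ad+\binom bd,\quad \rho=\frac KN,\quad \Delta=\binom{a-1}{d-1}+\binom b{d-1};\\
\text{parity:}\quad&\rho=\frac12,\quad\Delta=\binom{n-1}{d-1}.
\end{align*}
By convexity, $K$ is the least possible number of homogeneous hyperedges, and $\Delta$ is the least number of values $f_E$ that change when one label is flipped. We always have $\rho\le1/2$: in the homogeneity case this holds for $d=2$, and $\rho$ decreases with $d$. In both models, set
\[
\gamma=1-2\sqrt{\theta(1-\theta)},\qquad q=\theta+\rho(1-2\theta),\qquad I=h(q)-h(\theta),\qquad\lambda=p\gamma\Delta .
\]
Note that $\max\{\theta,\rho\}\le q\le1/2$ and $\gamma\le(1-2\theta)^2\le2\gamma$.

\section{Main results}\label{sec:main}

\subsection{The homogeneity measurement case}

If $d\ge n/2$, a balanced vector has at most two homogeneous hyperedges, and recovery is impossible unless $p\to1$. We therefore take $d<n/2$ and define
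\begin{equation}\label{eq:mh}
\kappa=\log\frac a{a-d},\qquad
m_h=\max\left\{\frac{\binom nd}{\binom ad}\cdot\frac{\log\max\{\sqrt n,d\}}{\gamma\kappa},\ \frac{n\log2}{I}\right\}.
\end{equation}

\begin{theorem}\label{thm:hom}
Fix $\epsilon>0$, and let $2\le d<n/2$ and $0\le\theta<1/2$ depend on $n$ in any way. In the homogeneity case,
\[
\begin{cases}
P_e^*\to0&\text{if } m\ge(1+\epsilon)m_h\text{ and }\rho m\to\infty;\\
P_e^*\not\to0&\text{if } m\le(1-\epsilon)m_h\text{ or }\rho m\not\to\infty .
\end{cases}
\]
Moreover, $P_e^*\to1$ if $m\le(1-\epsilon)m_h$ and $\rho m_h\to\infty$.
\end{theorem}
\begin{IEEEproof}See Sec.~\ref{pf:hom}.\end{IEEEproof}

Here $\rho m$ is the expected number of sampled homogeneous hyperedges for a balanced vector. The condition on it matters only in an extreme corner. By \eqref{eq:mh} and Lemma~\ref{lem:basic}(d) below, $\rho m_h\to\infty$ whenever $n/2-d=n^{1-o(1)}$ or $\theta=e^{-o(n)}$, and then $m_h$ is a sharp threshold. If instead $\rho m_h$ is bounded, the theorem says that $P_e^*\to0$ exactly when $\rho m\to\infty$.

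For $d=o(n)$ we have $\kappa\sim2d/n$ and $K\sim2\binom ad$, which gives the formula in Table~\ref{table}. For fixed $\theta>0$, we have $I\sim\rho\,\KL(1-\theta\|\theta)$ as $d\to\infty$. For $\theta=0$, we have $I=h(\rho)=\Omega(\rho d)$. Substituting these into \eqref{eq:mh} gives two special cases.

\begin{corollary}\label{cor:hom}
If $\theta\in(0,1/2)$ is fixed, then for all $2\le d<n/2$ the limit is
\[
m_h\sim\frac n\rho\max\left\{\frac{\log n}{2\gamma d},\ \frac{\log2}{\KL(1-\theta\|\theta)}\right\}.
\]
If $\theta=0$ and $d=o(n)$, the limit is $m_h\sim\frac{n}{\rho d}\max\{\frac12\log n,\ \log d\}$.
\end{corollary}

Since $\rho\sim2^{1-d}$ for $d=o(\sqrt n)$, the constant-$d$ formula of~\cite{ALS} remains valid under fixed positive noise up to $d\sim\frac{\KL(1-\theta\|\theta)}{2\gamma}\log_2n$, and fails beyond that point.

The term $\log d$ has the following meaning. Take $\theta=0$ and $\rho m=xn/d$. About $ne^{-x}$ nodes lie in no sampled homogeneous hyperedge, so their labels must be inferred from measurements equal to $0$. If $x>\frac12\log n$, these measurements determine any one label given all the others. In total, however, they carry only $O(\rho m)$ nats. They cannot resolve all the uncovered nodes when $ne^{-x}\gg xn/d$, that is, when $x$ is below $\log d$.

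\subsection{The parity measurement case}

Let $\bar d=\min\{d,n-d\}$ and
\[
m_p=\max\left\{\frac{n\log n}{\bar d\,(\sqrt{1-\theta}-\sqrt\theta)^2},\ \frac n{1-H(\theta)}\right\}.
\]
The second term equals $n\log2/I$.

\begin{theorem}\label{thm:par}
Fix $\epsilon>0$, and let $2\le d\le n-2$ and $0\le\theta<1/2$ depend on $n$ in any way. In the parity case,
\[
\begin{cases}
P_e^*\to0&\text{if } m\ge(1+\epsilon)m_p;\\
P_e^*\to1&\text{if } m\le(1-\epsilon)m_p.
\end{cases}
\]
\end{theorem}
\begin{IEEEproof}See Sec.~\ref{pf:par}.\end{IEEEproof}

The measurements form a random LDGM code of rate $n/m$ and right-degree $d$, so the theorem gives the least degree at which this code is optimal.

\begin{corollary}
Fix $\theta$ and let $2\le d\le n/2$. The random LDGM code of right-degree $d$ achieves every rate below the BSC capacity $1-H(\theta)$ if and only if $\liminf d/\log n\ge(1-H(\theta))/\gamma$.
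\end{corollary}

\subsection{The error probability at the threshold}

For fixed $\theta\in(0,1/2)$, define
\[
c_\theta=\sqrt{\frac{2-\gamma}{8\pi(1-\gamma)}},\qquad
\sigma^2=m\big[\rho\,v(1-\theta)+(1-\rho)\,v(\theta)\big],
\]
where $v(x)=x\log^2\frac xq+(1-x)\log^2\frac{1-x}{1-q}-p\,\KL(x\|q)^2$.

\begin{theorem}\label{thm:window}
Fix $\theta\in(0,1/2)$. Let $p$ and $d$ depend on $n$ in any way, with $2\le d<n/2$ in the homogeneity case and $2\le d\le n/2$ in the parity case. Then
\[
1-P_e^*=\exp\left(-\frac{c_\theta\,n\,e^{-\lambda}}{\sqrt{\log n}}\right)\cdot\Phi\left(\frac{mI-n\log2}{\sigma}\right)+o(1).
\]
\end{theorem}
\begin{IEEEproof}See Sec.~\ref{pf:window}.\end{IEEEproof}

The first factor accounts for errors at individual nodes, and the second for the event that the sample carries fewer than $n$ bits. The two kinds of failure are asymptotically independent, even when both have constant probability. For example, if $d$ is constant and $\lambda=\log n-\frac12\log\log n+x$, the success probability tends to $\exp(-c_\theta e^{-x})$. If $d/\log n\to\infty$ and $m=n\log2/I$, it tends to $1/2$.

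\section{Proof of Theorem~\ref{thm:hom}}\label{pf:hom}

We begin with notation and three lemmas that apply to both models. To prove a limit it is enough to prove it along some subsequence of every subsequence. We therefore assume, when convenient, that a given sequence converges in $[-\infty,\infty]$. For instance, $d$ is either bounded or tends to infinity.

Fix the true vector $\X$. All achievability estimates below are uniform in $\X$. For $\V\in\{0,1\}^n$ let
\begin{gather*}
\dH(\V)=|\{E\in\cE:Y_E\ne f_E(\V)\}|,\qquad
\cF(\V)=\Big\{E\in\tbinom{[n]}d:f_E(\V)\ne f_E(\X)\Big\},\\
k(\V)=\min\{\|\V\oplus\X\|_1,\ n-\|\V\oplus\X\|_1\}.
\end{gather*}
The maximum likelihood (ML) decoder returns a uniformly random minimizer of $\dH$. Call $\V$ a \emph{rival} if $k(\V)\ge1$ and $\dH(\V)\le\dH(\X)$. ML succeeds when there is no rival. At most $2\binom nk$ vectors have $k(\V)=k$, and for $\eta\le1/2$ at most $2e^{nh(\eta)}$ have $k(\V)\le\eta n$.

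Put $\xi_E=1-2Z_E$ if $E\in\cE$ and $\xi_E=0$ otherwise. These variables are i.i.d., and $\dH(\V)-\dH(\X)=\sum_{E\in\cF(\V)}\xi_E$. We write
\[
\cF_i=\cF(\X\oplus\mathbf e_i),\qquad W_i=\sum_{E\in\cF_i}\xi_E,\qquad w=\sqrt{(1-\theta)/\theta}\quad(\theta>0).
\]

Let $P_\V$ be the law of $(\cE,\Y)$ when the labels are $\V$. Let $Q$ be its law when the $Y_E$ are i.i.d.\ ${\sf Bern}(q)$. The \emph{information density} $\imath(\V)=\log(P_\V/Q)$ is a sum of independent terms $\imath_E(\V)$, with $\imath_E(\V)=0$ for $E\notin\cE$. Every rival satisfies $\imath(\V)\ge\imath(\X)$. Set $D_1=\KL(1-\theta\|q)$ and $D_0=\KL(\theta\|q)$, so that
\begin{equation}\label{eq:D}
I=\rho D_1+(1-\rho)D_0,\qquad D_1-D_0=(1-2\theta)\log\frac{1-q}q\ge0 .
\end{equation}
In the homogeneity case, let $\cH(\V)$ be the set of all hyperedges on which $\V$ is constant, and put $g=p(|\cH(\X)|-K)(D_1-D_0)\ge0$. In the parity case put $g=0$.

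\begin{lemma}\label{lem:basic}
The following hold in both models.
\begin{enumerate}
\item[(a)] $\Pr(\dH(\V)\le\dH(\X)\mid\cE)\le(1-\gamma)^{|\cF(\V)\cap\cE|}$, and hence $\Pr(\dH(\V)\le\dH(\X))\le e^{-p\gamma|\cF(\V)|}$.
\item[(b)] $\ex\,e^{\imath_E(\V)}=1+p\chi\,(f_E(\X)-\rho)(f_E(\V)-\rho)$, where $\chi=\frac{(1-2\theta)^2}{q(1-q)}\le\frac{4\gamma}q$.
\item[(c)] $\ex\,\imath(\X)=mI+g$ and $\Var\imath(\X)\le(2+\log\frac1q)\,\ex\,\imath(\X)$.
\item[(d)] $\rho D_1\le I\le4\rho\log\frac1{1-\gamma}$ and $D_1\ge2(1-\rho)^2\gamma$. If $q\le\frac1{16}$, then $D_1\ge\frac14\log\frac1q$.
\item[(e)] If $\X$ is uniform on a set $\cX$, then every decoder satisfies $\Pr(\text{success},\ \imath(\X)<\tau)\le2e^\tau/|\cX|$ for all $\tau$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}See Sec.~\ref{app:basic}.\end{IEEEproof}

\begin{lemma}\label{lem:near}
In both models, if $d\le n/2$ and $k=k(\V)$, then $|\cF(\V)|\ge(1-2kd/n)\,k\Delta$.
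\end{lemma}
\begin{IEEEproof}See Sec.~\ref{app:near}.\end{IEEEproof}

\begin{lemma}\label{lem:conv}
Fix $\epsilon>0$. In both models, $P_e^*\to1$ under either of the following conditions:
\begin{enumerate}
\item[(a)] $mI\le(1-\epsilon)n\log2$ and $\log(1/q)=o(n)$;
\item[(b)] $\lambda\le(1-\epsilon)\log n$ and $d\le\sqrt n$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}See Sec.~\ref{app:conv}.\end{IEEEproof}

The rest of this section concerns the homogeneity case. Put
\[
\nu=p\binom ad,\qquad\Lambda=\gamma\kappa\nu,
\]
so that $\nu\le\rho m\le2\nu$. Both $\kappa$ and $\Delta/\big(2\binom ad\big)$ lie between $\frac da$ and $\frac d{a-d}$. Therefore
\begin{equation}\label{eq:lambda}
1-\frac da\le\frac\lambda{2\Lambda}\le\Big(1-\frac da\Big)^{-1}.
\end{equation}

\subsection{Achievability proof}\label{pf:homach}

The hypotheses say that $\Lambda\ge(1+\epsilon)\log\max\{\sqrt n,d\}$, $mI\ge(1+\epsilon)n\log2$ and $\nu\to\infty$. In particular,
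\begin{equation}\label{eq:weak}
\Lambda\to\infty,\qquad\nu\to\infty,\qquad\Lambda\ge(1+\epsilon)\log d,\qquad mI\ge n/2 .
\end{equation}
Fix $\delta>0$ with $(1-4\delta)(1+\epsilon)>1$. We exclude rivals in three ranges of $k=k(\V)$.

\emph{Step 1: $k\le\delta n/d$.} This range is empty unless $d/a\le2\delta$. Lemma~\ref{lem:near} and \eqref{eq:lambda} then give
\[
p\gamma|\cF(\V)|\ge2(1-2\delta)^2k\Lambda\ge(1-4\delta)(1+\epsilon)\,k\log n .
\]
By Lemma~\ref{lem:basic}(a), the expected number of rivals in this range tends to $0$.

\emph{Step 2: $\delta n/d<k\le\eta n$.} The constant $\eta$ is chosen below, and this step uses only \eqref{eq:weak}. Since $\log d\le(1-4\delta)\Lambda$,
\begin{equation}\label{eq:alpha}
\alpha:=\frac{ed}\delta\,e^{-(1-3\delta)\Lambda}\le\frac e\delta\,e^{-\delta\Lambda}\to0 .
\end{equation}
Complementing $\V$ if necessary, write $\V=\X\oplus\one_S$ with $|S|=k$. Let $A$ be a largest community of $\X$, so $|A|\ge a$.

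Suppose first that $|S\cap A|<\delta n/d$. Every hyperedge with one node in $S$ and $d-1$ nodes in $A\setminus S$ belongs to $\cF(\V)$. Hence
\[
|\cF(\V)|\ge k\binom{|A\setminus S|}{d-1}\ge(1-2\delta)\,k\binom a{d-1}=(1-2\delta)\,k\,\frac d{a-d+1}\binom ad .
\]
The logarithmic mean dominates the geometric mean, so $\kappa\le d/\sqrt{a(a-d)}$. Also $(a-d+1)^2\le a(a-d)+1$, because $d\ge2$. Thus $\frac d{a-d+1}\ge(1-o(1))\kappa$, and $p\gamma|\cF(\V)|\ge(1-3\delta)k\Lambda$. Since $\binom nk\le(ed/\delta)^k$, the expected number of such rivals is at most $2\sum_{k\ge1}\alpha^k\to0$.

For the remaining sets $S$, we condition on the sampled hypergraph before taking a union bound. Say that a hyperedge is \emph{split} by $T$ if it has nodes both inside and outside $T$.

\begin{lemma}\label{lem:exp}
Assume \eqref{eq:weak}. There are constants $c_0>0$ and $\eta_0\in(0,1/2)$, depending only on $\delta$, such that whp every $T\subset A$ with $\delta n/d\le|T|\le\eta_0n$ splits at least $c_0\nu$ sampled hyperedges contained in $A$.
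\end{lemma}
\begin{IEEEproof}See Sec.~\ref{app:exp}.\end{IEEEproof}

Choose $\eta\in(0,\eta_0]$ with $h(\eta)<c_0/16$, and condition on a sample $\cE$ as in the lemma. Taking $T=S\cap A$ shows that $|\cF(\V)\cap\cE|\ge c_0\nu$ for all remaining $\V$. Lemma~\ref{lem:basic}(d) gives $\nu\log\frac1{1-\gamma}\ge mI/8\ge n/16$. By Lemma~\ref{lem:basic}(a), the conditional probability that one of these vectors is a rival is at most
\[
2e^{nh(\eta)}(1-\gamma)^{c_0\nu}\le2e^{nh(\eta)-c_0n/16}\to0 .
\]

\emph{Step 3: $k>\eta n$.} This step uses only \eqref{eq:weak} and $mI\ge(1+\epsilon)n\log2$. The expected number of rivals with $p\gamma|\cF(\V)|\ge n$ is at most $2^ne^{-n}\to0$. It remains to treat
\begin{equation}\label{eq:V}
\cV=\{\V:\ k(\V)>\eta n,\ \ p\gamma|\cF(\V)|<n\}.
\end{equation}
The pair $(\X,\V)$ divides $[n]$ into four \emph{cells} according to the value of $(X_i,V_i)$. Two cells are \emph{adjacent} if their values differ in one coordinate. The two cells adjacent to a given cell together contain at least $k$ nodes. The largest cell has at least $n/4$ nodes, so $|\cF(\V)|\ge k\binom{\lceil n/4\rceil}{d-1}$. If $d$ is bounded, this gives $p\gamma|\cF(\V)|=\Omega(n\Lambda)$, and $\cV$ is empty. So assume $d\to\infty$, and put $\cC(\V)=\cH(\X)\cap\cH(\V)$.

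\begin{lemma}\label{lem:far}
Let $d\to\infty$ and $k(\V)>\eta n$. Then $|\cC(\V)|\le8e^{-\eta d/3}|\cF(\V)|$. Moreover,
\[
\ex\,e^{s\,\imath(\V)}\le\exp\big(4p\gamma q^{-s}|\cC(\V)|\big)
\]
for $s=1$, and also for every $s\in(0,1)$ if $q\le1/16$.
\end{lemma}
\begin{IEEEproof}See Sec.~\ref{app:far}.\end{IEEEproof}

Take $s=1$ if $q\ge e^{-\eta d/6}$, and $s=\eta/12$ otherwise. We have $q\ge\rho\ge(a/d)^d/(en/d)^d\ge e^{-2d}$, so $q^{-s}\le e^{\eta d/6}$ in both cases. For every $\V\in\cV$, the lemma gives
\[
\ex\,e^{s\,\imath(\V)}\le\exp\big(32\,n\,e^{-\eta d/6}\big)=e^{o(n)}.
\]
Let $\tau=(1+\epsilon/2)\,n\log2/s$. By Markov's inequality, $\Pr(\max_{\V\in\cV}\imath(\V)\ge\tau)\le2^ne^{o(n)-s\tau}\to0$.

It remains to show that $\imath(\X)\ge\tau$ whp. We claim that $mI\ge(1+\epsilon)n\log2/s$. For $s=1$ this is a hypothesis. For $s<1$, Lemma~\ref{lem:basic}(d) gives $mI\ge\nu\eta d/24$, and the claim follows from
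\begin{equation}\label{eq:dnu}
\frac{d\nu}n\ge\frac14\min\{\Lambda,\nu\}\to\infty .
\end{equation}
Inequality \eqref{eq:dnu} is clear for $d>n/4$, and for $d\le n/4$ it follows from $\kappa\le4d/n$. By the claim, Lemma~\ref{lem:basic}(c) and Chebyshev's inequality,
\[
\Pr(\imath(\X)<\tau)=O\left(\frac{2+\log(1/q)}{mI}\right).
\]
This is $O(1/n)$ if $q>1/16$, and it is $O(1/\nu)$ otherwise, by Lemma~\ref{lem:basic}(d). So whp there is no rival, and $P_e^*\to0$.

\subsection{Converse proof}

For any prior on $\X$, the optimal average error is a lower bound on $P_e^*$. A decoder can add noise to its input, so a lower bound for $\theta=0$ holds for every $\theta$.

Suppose first that $\rho m=pK$ is bounded along a subsequence. Then $p\to0$ there, since $K\ge a$. Let $\theta=0$ and let $\X$ be a uniform balanced vector. With probability $(1-p)^K=\Omega(1)$, every observed bit is $0$. On that event the decoder outputs $\psi(\cE,\mathbf 0)$, a random vector that is independent of $\X$. Thus $P_e^*\ge(1-p)^K-2/\binom na$, and $P_e^*\not\to0$.

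This also covers $m\le(1-\epsilon)m_h$ when $\rho m_h\not\to\infty$. It remains to prove the last assertion of the theorem, for which we need one more obstruction.

\begin{lemma}\label{lem:cover}
Fix $\epsilon>0$. If $d>\sqrt n$, $(\log d)/\kappa\to\infty$ and $\kappa\nu\le(1-\epsilon)\log d$, then $P_e^*\to1$.
\end{lemma}
\begin{IEEEproof}See Sec.~\ref{app:cover}.\end{IEEEproof}

Let $m\le(1-\epsilon)m_h$ and $\rho m_h\to\infty$. There are three cases.
\begin{itemize}
\item The second term attains the maximum in \eqref{eq:mh}. Lemma~\ref{lem:basic}(d) gives $D_1\le n\log2/(\rho m_h)=o(n)$, and so $\log(1/q)=o(n)$. Apply Lemma~\ref{lem:conv}(a).
\item The first term attains it and $d\le\sqrt n$. Then $2\Lambda\le(1-\epsilon)\log n$, and $\lambda\sim2\Lambda$ by \eqref{eq:lambda}. Apply Lemma~\ref{lem:conv}(b) with $\epsilon/2$.
\item The first term attains it and $d>\sqrt n$. Then $\rho m_h\le2\log d/(\gamma\kappa)\le2\sqrt n\log n/\gamma$. On the other hand, $n\log2\le m_hI\le4\rho m_h\log\frac1{1-\gamma}$. Hence $\gamma^{-1}\log\frac1{1-\gamma}\to\infty$, which forces $\gamma\to1$. It follows that $(\log d)/\kappa\to\infty$ and $\kappa\nu\le(1-\epsilon/2)\log d$. Apply Lemma~\ref{lem:cover}.
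\end{itemize}
In each case $P_e^*\to1$.

\section{Proof of Theorem~\ref{thm:par}}\label{pf:par}

In the parity case $q=\rho=1/2$ and $I=D_1$. Divergence is at most $\chi^2$-divergence, so $I\le(1-2\theta)^2\le2\gamma$. Define the bias $\beta(\V)=1-2|\cF(\V)|/N$.

\begin{lemma}\label{lem:bias}
Let $k=k(\V)$ and $t=k\bar d/n$.
\begin{enumerate}
\item[(a)] $|\beta(\V)|\le\exp\big(-2t(1-k/n)(1-\bar d/n)\big)\le e^{-t/2}$.
\item[(b)] Fix $\zeta>0$. If $\bar d=o(n)$ and $k\ge(\frac12-2\zeta)n$, then $|\beta(\V)|\le(12\zeta)^{\bar d}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}See Sec.~\ref{app:bias}. Part (b) is needed only in Sec.~\ref{pf:window}.\end{IEEEproof}

\subsection{Achievability proof}\label{pf:parach}

Fix $\delta>0$ with $(1-3\delta)(1+\epsilon)>1$.

\emph{Step 1: $k\le\delta n/\bar d$.} Here $t$, $k/n$ and $\bar d/n$ are all at most $\delta$. Lemma~\ref{lem:bias}(a) gives
\[
\frac{|\cF(\V)|}N\ge\frac{1-e^{-2t(1-2\delta)}}2\ge(1-3\delta)t .
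\]
So $p\gamma|\cF(\V)|\ge(1-3\delta)(1+\epsilon)k\log n$, and the expected number of rivals in this range tends to $0$.

\emph{Step 2: $\delta n/\bar d<k\le\eta n$.} This step uses only $mI\ge n/2$, which implies $m\gamma\ge n/4$. By Lemma~\ref{lem:bias}(a), $p\gamma|\cF(\V)|\ge cn$ with $c=(1-e^{-\delta/2})/8$. Choose $\eta\in(0,1/2)$ with $h(\eta)<c$. The expected number of rivals is then at most $2e^{nh(\eta)-cn}\to0$.

\emph{Step 3: $k>\eta n$.} This step uses only $m\gamma\bar d/n\to\infty$ and $mI\ge(1+\epsilon)n\log2$. As before, it suffices to consider the set $\cV$ in \eqref{eq:V}. We have $|\beta(\V)|\le e^{-\eta\bar d/2}$. If $\bar d$ is bounded, then $|\cF(\V)|=\Omega(N)$ and $m\gamma/n\to\infty$, so $\cV$ is empty.

If $\bar d\to\infty$, then $|\cF(\V)|\ge N/4$, so $\cV$ is empty unless $m\gamma<4n$. For $\V\in\cV$, Lemma~\ref{lem:basic}(b) gives
\begin{equation}\label{eq:parmoment}
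\ex\,e^{\imath(\V)}\le\exp\big(m(1-2\theta)^2\beta(\V)\big)\le e^{8n|\beta(\V)|}=e^{o(n)}.
\end{equation}
Let $\tau=(1+\epsilon/2)n\log2$. By Markov's inequality, whp $\imath(\V)<\tau$ for all $\V\in\cV$. By Lemma~\ref{lem:basic}(c), whp $\imath(\X)\ge\tau$. So whp there is no rival.

\subsection{Converse proof}

Let $d\le n/2$. If the second term attains the maximum in $m_p$, apply Lemma~\ref{lem:conv}(a). Otherwise $d\le I\log n/(\gamma\log2)\le3\log n$ and $\lambda=m\gamma d/n\le(1-\epsilon)\log n$, so Lemma~\ref{lem:conv}(b) applies.

Let $d>n/2$. The parities of $\X$ on $E$ and on $[n]\setminus E$ differ by the single bit $\bigoplus_{i\in[n]}X_i$. By guessing this bit, we turn a decoder for size $d$ into a decoder for size $n-d$ with at least half the success probability. The claim therefore follows from the previous case.

\section{Proof of Theorem~\ref{thm:window}}\label{pf:window}

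We treat both models together. Implicit constants may now depend on $\theta$. Write
\[
\mu=\frac{c_\theta ne^{-\lambda}}{\sqrt{\log n}},\qquad z=\frac{mI-n\log2}\sigma .
\]
We use two classical results.
\begin{itemize}
\item \emph{Berry--Esseen:} if a sum of independent, uniformly bounded variables has standard deviation $s$, then its standardized distribution function is uniformly within $O(1/s)$ of $\Phi$.
\item \emph{Harris' inequality}~\cite{Har}: two bounded nondecreasing functions of finitely many independent real variables have nonnegative covariance.
\end{itemize}
The terms $\imath_E(\X)$ are uniformly bounded because $q\ge\theta$. For balanced $\X$ we have $\Var\imath(\X)=\sigma^2$. By Lemma~\ref{lem:basic}(c),(d) and the bound $v(1-\theta)\ge\theta(1-\theta)\log^2\frac{1-\theta}\theta$, the three quantities $\sigma^2$, $mI$ and $\rho m$ have the same order. Also $\Delta\ge\rho Nd/n$, so
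\begin{equation}\label{eq:lamlower}
\lambda=\Omega(d\cdot mI/n).
\end{equation}

If $\lim mI/n<\log2$, then $z\to-\infty$, and the theorem follows from Lemma~\ref{lem:conv}(a). Otherwise $\lambda=\Omega(d)$. If in addition $\lim\lambda/\log n<1$, then $\mu\to\infty$ and $d=O(\log n)$, and the theorem follows from Lemma~\ref{lem:conv}(b). We may thus assume
\begin{equation}\label{eq:stand}
mI\ge(1-o(1))\,n\log2,\qquad\lambda\ge(1-o(1))\log n .
\end{equation}
Call $mI$ \emph{critical} if $mI\sim n\log2$, and call $\lambda$ \emph{critical} if $\lambda\sim\log n$. A quantity that is not critical exceeds its bound in \eqref{eq:stand} by a constant factor. If $\lambda$ is critical, then $d=O(\log n)$.

Let $\phi(x)$ equal $1$, $\frac12$ or $0$ according as $x>0$, $x=0$ or $x<0$. Let $r(t)=1-\ex\,\phi(W)$, where $W$ is a sum of $t$ independent copies of $\xi_E$.

\begin{lemma}\label{lem:risk}
The function $r(t)$ is nonincreasing. If $t\ge n-1$ and $p\gamma t\sim\log n$, then $r(t)\sim c_\theta e^{-p\gamma t}/\sqrt{\log n}$.
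\end{lemma}
\begin{IEEEproof}See Sec.~\ref{app:risk}.\end{IEEEproof}

\subsection{Achievability proof}

There is nothing to prove if $\mu\to\infty$ or $z\to-\infty$. So assume that $\mu$ is bounded above and $z$ is bounded below. Let $\tau=n\log2+n^{1/3}$, and fix a sufficiently small $\delta\in(0,1/8)$. We revisit the three ranges of $k$.

\emph{Step 1: $k\le\delta n/d$.} If $\lambda$ is not critical, Lemmas~\ref{lem:basic}(a) and~\ref{lem:near} show that whp there is no rival in this range. Suppose $\lambda$ is critical. Then $ne^{-\lambda}=O(\sqrt{\log n})$. The expected number of rivals at distance $k$ is at most $2x_k^k$, where
\[
x_k=\frac{en}k\,e^{-\lambda(1-2kd/n)}=O\Big(\frac{\sqrt{\log n}}k\Big)\,e^{2\lambda kd/n}.
\]
For $\log n<k\le\sqrt n$ we have $x_k=O(1/\sqrt{\log n})$. For $\sqrt n<k\le\delta n/d$ we have $x_k\le n^{-1/2+2\delta+o(1)}$. So whp there is no rival with $\log n<k\le\delta n/d$.

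For $k\le\log n$ it suffices to consider $\V_S=\X\oplus\one_S$ with $|S|=k$. Indeed, $\dH$ is invariant under complementation, except in the parity case with odd $d$. In that case the $e^{O(\log^2n)}$ vectors $\V_S\oplus\one$ with $|S|\le\log n$ have $|\cF|\ge N/2$. By Lemma~\ref{lem:basic}(a), whp they all have larger $\dH$ than $\X$.

Let $\mathcal G_S$ be the set of hyperedges that meet $S$ in at least two nodes and, in the homogeneity case, have the same label at all their nodes outside $S$. For $E\notin\mathcal G_S$ we have $\mathbb I\{E\in\cF(\V_S)\}=\sum_{i\in S}\mathbb I\{E\in\cF_i\}$. Hence, if $\mathcal G_S\cap\cE=\emptyset$,
\begin{equation}\label{eq:add}
\dH(\V_S)-\dH(\X)=\sum_{i\in S}W_i .
\end{equation}
In the parity case let $u=n-k$. In the homogeneity case let $u\ge(n-k)/2$ be the size of the larger community after $S$ is removed. Then $|\cF(\V_S)|\ge k\binom u{d-1}$, and
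\[
|\mathcal G_S|\le2\sum_{j\ge2}k^j\binom u{d-j}=O(kd/n)\,|\cF(\V_S)|.
\]
Put $y=p\gamma|\cF(\V_S)|$. Lemma~\ref{lem:near} gives $y\ge k\lambda-o(1)$. By Lemma~\ref{lem:basic}(a) and a union bound over $\mathcal G_S$,
\[
\Pr(\V_S\text{ is a rival},\ \mathcal G_S\cap\cE\ne\emptyset)\le p|\mathcal G_S|(1-p\gamma)^{|\cF(\V_S)|-1}=O(kd/n)\,ye^{-y}\le n^{-1+o(1)}e^{-k\lambda}.
\]
The sum over all $S$ with $|S|\le\log n$ is at most $n^{-1+o(1)}\exp(ne^{-\lambda})=o(1)$. So whp every rival in this range satisfies \eqref{eq:add}.

\emph{Step 2: $\delta n/d<k\le\eta n$.} In the parity case, Step~2 of Sec.~\ref{pf:parach} applies directly. In the homogeneity case, $\nu=\Omega(n)$ and $\Lambda\ge\gamma\nu d/a=\Omega(d)$. Also $\Lambda\ge\lambda/4$ when $d\le n/4$, by \eqref{eq:lambda}. Thus $\Lambda=\Omega(\max\{d,\log n\})$, so \eqref{eq:weak} holds with $\epsilon=1$, and Step~2 of Sec.~\ref{pf:homach} applies. In both models we obtain a constant $\eta$ such that whp there is no rival in this range.

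\emph{Step 3: $k>\eta n$.} If $mI$ is not critical, the earlier Step~3 shows that whp there is no such rival. Suppose $mI$ is critical. We show that whp $\imath(\V)<\tau$ for all $\V$ in the set $\cV$ of \eqref{eq:V}.

First, $d$ must be large. In the parity case $\lambda=m\gamma d/n=O(d)$, so $d=\Omega(\log n)$. In the homogeneity case we claim $d\ge(1-o(1))\log_2n$. We may assume $d\le\log^2n$, and then \eqref{eq:lambda} and Lemma~\ref{lem:basic}(d) give
\[
\lambda\sim\frac{2\gamma\rho md}n\le\frac{mI\,d}{(1-\rho)^2n}\sim\frac{d\log2}{(1-\rho)^2}.
\]
So $d\to\infty$, hence $\rho\to0$, and the claim follows from \eqref{eq:stand}. By \eqref{eq:parmoment}, or by Lemma~\ref{lem:far} with $s=1$ and $q\ge\theta$, every $\V\in\cV$ satisfies $\ex\,e^{\imath(\V)}\le e^{o(n)}$.

Fix a small $\zeta\le1/100$. Call $\V$ \emph{central} if it divides each community of $\X$ into two cells whose sizes are within $\zeta n$ of half that community. By Hoeffding's inequality, at most $4\cdot2^ne^{-2\zeta^2n}$ vectors are not central. For central $\V\in\cV$ we have the stronger bound $\ex\,e^{\imath(\V)}\le e^{O(n^{1/4})}$, for the following reasons.
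\begin{itemize}
\item In the homogeneity case every cell has at most $0.52|A|$ nodes. So $|\cC(\V)|\le4(0.52)^d|\cH(\X)|\le n^{-0.9}(|\cC(\V)|+|\cF(\V)|)$. Hence $p\gamma|\cC(\V)|\le n^{1/4}$, and Lemma~\ref{lem:far} applies.
\item In the parity case $|\beta(\V)|\le1/n$. For $d\le\log^2n$ this follows from Lemma~\ref{lem:bias}(b) with $\zeta$ small enough, and for larger $d$ from Lemma~\ref{lem:bias}(a). Now use \eqref{eq:parmoment}.
\end{itemize}
Markov's inequality gives
\[
\Pr\Big(\max_{\V\in\cV}\imath(\V)\ge\tau\Big)\le2^ne^{-\tau}\big(e^{O(n^{1/4})}+e^{-2\zeta^2n+o(n)}\big)\to0 .
\]

\emph{Step 4: the success probability.} Discard the exceptional events of Steps 1--3, which have probability $o(1)$. Suppose that $\imath(\X)\ge\tau$ and that $W_i\ge0$ for all $i$. By \eqref{eq:add}, $\X$ minimizes $\dH$, and every minimizer is some $\V_S$ with $S\subset\{i:W_i=0\}$, up to complementation when that is a symmetry. ML then succeeds with probability at least $2^{-|\{i:W_i=0\}|}$. Therefore
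\[
\Pr(\text{ML succeeds})\ge\ex\Big[\mathbb I\{\imath(\X)\ge\tau\}\prod_{i=1}^n\phi(W_i)\Big]-o(1).
\]
Each $W_i$ is nondecreasing in $(\xi_E)$. So is $\imath(\X)$: since $\theta\le q\le1-\theta$, the term $\imath_E(\X)$ is nonpositive, zero or nonnegative according as $\xi_E=-1,0,1$. By Harris' inequality and $|\cF_i|\ge\Delta$, the expectation is at least $\Pr(\imath(\X)\ge\tau)\,(1-r(\Delta))^n$.

We have $(1-r(\Delta))^n=e^{-\mu}+o(1)$. This follows from Lemma~\ref{lem:risk} if $\lambda$ is critical, and from $r(\Delta)\le e^{-\lambda}$ otherwise.

It remains to check that $\Pr(\imath(\X)\ge\tau)\ge\Phi(z)-o(1)$. If $mI$ is not critical, the probability tends to $1$ by Lemma~\ref{lem:basic}(c). If $mI$ is critical and $g>n^{2/3}$, the same holds, because $mI\ge n\log2-O(\sqrt n)$. Finally, let $mI$ be critical and $g\le n^{2/3}$. In the homogeneity case $\rho\to0$, so $D_1-D_0=\Omega(1)$ by \eqref{eq:D}. Thus in both models $\Var\imath(\X)=\sigma^2+O(g)\sim\sigma^2$. Since $\ex\,\imath(\X)\ge mI$, the Berry--Esseen theorem gives the bound. Hence $1-P_e^*\ge e^{-\mu}\Phi(z)-o(1)$.

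\subsection{Converse proof}

Let $\tau'=n\log2-n^{1/3}$. Suppose first that $\lambda$ is not critical, so that $\mu\to0$. Take $\X$ uniform on the balanced vectors. Lemma~\ref{lem:basic}(e) and the Berry--Esseen theorem give $1-P_e^*\le\Pr(\imath(\X)\ge\tau')+o(1)=\Phi(z)+o(1)$, as required.

Now let $\lambda$ be critical, and take $\X$ uniform on
\[
\cX=\big\{\V:\ V_n=0,\ \big|\|\V\|_1-n/2\big|\le n^{1/4}\big\}.
\]
This set has at least $2^{n-1}/n$ elements. Its weight layers have asymptotically equal sizes, so whp $\X\oplus\mathbf e_i\in\cX$ for all $i<n$. It contains no complementary pair, so every decoder that minimizes $\dH$ over $\cX$ is Bayes optimal.

We choose the following one. Draw an independent uniform $\mathbf U\in\{0,1\}^n$, and return a minimizer closest to $\mathbf U$ in Hamming distance. If this decoder returns $\X$ and $\X\oplus\mathbf e_i\in\cX$, then either $W_i>0$, or $W_i=0$ and $U_i=X_i$. Averaging over $\mathbf U$ and using Lemma~\ref{lem:basic}(e), we get
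\[
1-P_e^*\le\ex\Big[\mathbb I\{\imath(\X)\ge\tau'\}\prod_{i<n}\phi(W_i)\Big]+o(1).
\]
The next lemma completes the proof.

\begin{lemma}\label{lem:decouple}
Assume \eqref{eq:stand} and $\lambda\sim\log n$. Uniformly over fixed $\X\in\cX$,
\[
\ex\Big[\mathbb I\{\imath(\X)\ge\tau'\}\prod_{i<n}\phi(W_i)\Big]\le e^{-\mu}\Phi(z)+o(1).
\]
\end{lemma}
\begin{IEEEproof}See Sec.~\ref{app:decouple}.\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

We have determined the sample complexity of exact recovery in both generalized censored block models, for arbitrary growth of the hyperedge size and arbitrary noise rates. This proves the conjecture of~\cite{ALS} for parity measurements and settles the homogeneity case left open there. For fixed positive noise we have also found the optimal error probability up to $o(1)$.

Two questions remain. Theorem~\ref{thm:window} assumes a fixed $\theta>0$, so it does not describe the transition window of the $\log d$ term in Theorem~\ref{thm:hom}. In addition, our achievability results use ML decoding. They leave open the question in~\cite{ALS} of how close efficient algorithms can come to the parity limit.

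\appendices
\section{Proofs of Lemmas}\label{app}

\subsection{Proof of Lemma~\ref{lem:basic}}\label{app:basic}

(a) For $\theta>0$ we have $\ex[w^{-\xi_E}\mid E\in\cE]=1-\gamma$, and Markov's inequality gives the first bound. For $\theta=0$ it is immediate, with $0^0=1$. Averaging over $\cE$ gives $(1-p\gamma)^{|\cF(\V)|}$.

(b) Let $P_x$ be the output law of the BSC with input $x$, and let $Q_0={\sf Bern}(q)$. Then
\[
\sum_y\frac{P_x(y)P_{x'}(y)}{Q_0(y)}=1+\sum_y\frac{(P_x(y)-Q_0(y))(P_{x'}(y)-Q_0(y))}{Q_0(y)}.
\]
Now substitute $P_x(1)-q=(1-2\theta)(x-\rho)$.

(c) The formula for the mean follows from \eqref{eq:D}. For real $u$,
\[
u^2\le(2+\max\{u,0\})\,(u-1+e^{-u}).
\]
For $u\le0$ this is Taylor's theorem, and for $u\ge0$ it is equivalent to $\tanh(u/2)\le u/2$. Apply it to $u=\imath_E(\X)$, which satisfies $u\le\log(1/q)$ and $\ex\,e^{-u}\le1$. This gives $\ex\,\imath_E(\X)^2\le(2+\log\frac1q)\,\ex\,\imath_E(\X)$. Sum over $E$.

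(d) The lower bound on $I$ follows from \eqref{eq:D}. Mutual information is the minimum over reference laws of the average divergence from that law. Taking the reference law ${\sf Bern}(\theta)$ gives $I\le\rho\,\KL(1-\theta\|\theta)$. For $\theta>0$ put $x=\log w$. Then $1-\gamma=1/\cosh x$, and the concavity of $\tanh$ on $[0,\infty)$ gives
\[
\KL(1-\theta\|\theta)=2x\tanh x\le4\int_0^x\tanh y\,dy=4\log\frac1{1-\gamma}.
\]
For $\theta=0$ the claimed upper bound is infinite. Pinsker's inequality gives $D_1\ge2(1-\rho)^2(1-2\theta)^2\ge2(1-\rho)^2\gamma$. Finally, $D_1\ge\frac12\log\frac1q-\log2$, which is at least $\frac14\log\frac1q$ for $q\le1/16$.

(e) This is the argument of~\cite{VH}. On the event $\imath(\V)<\tau$ we have $P_\V\le e^\tau Q$. So the probability is at most $\frac{e^\tau}{|\cX|}\sum_{\V\in\cX}Q(\psi\in\{\V,\V\oplus\one\})\le2e^\tau/|\cX|$.

\subsection{Proof of Lemma~\ref{lem:near}}\label{app:near}

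A union bound gives $\binom{x-j}{d-1}\ge\big(1-\frac{j(d-1)}x\big)\binom x{d-1}$. First let $\V=\X\oplus\one_S$ with $|S|=k\ge1$.

In the homogeneity case, let $u$ and $u'$ be the community sizes outside $S$. Counting hyperedges with exactly one node in $S$ gives $|\cF(\V)|\ge k\big[\binom u{d-1}+\binom{u'}{d-1}\big]$. By convexity, the bracket is smallest when $u$ and $u'$ split $n-k$ evenly. The parts of this even split are obtained from $a-1$ and $b$ by subtracting at most $k/2$ from each. Since $a-1$ and $b$ are at least $n/4$, the bound follows.

In the parity case, $|\cF(\V)|\ge k\binom{n-k}{d-1}$, and we take $x=n-1$ and $j=k-1$.

Complementing $\V$ leaves $\cF(\V)$ unchanged, except for parity with odd $d$. There $|\cF(\V\oplus\one)|\ge N-k\Delta\ge k\Delta$ if $kd/n\le1/2$, and the claim is trivial if $kd/n>1/2$.

\subsection{Proof of Lemma~\ref{lem:conv}}\label{app:conv}

(a) Take $\X$ uniform on the balanced vectors, of which there are at least $2^n/(n+1)$. Let $\tau=(1-\epsilon/2)n\log2$. By Lemma~\ref{lem:basic}(c), $\Pr(\imath(\X)\ge\tau)=O((2+\log\frac1q)/n)\to0$. Now apply Lemma~\ref{lem:basic}(e).

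(b) If $\gamma\ge1-\epsilon/2$, we replace $\theta$ by $0$, which cannot increase $P_e^*$. So we may assume that $\lambda\le(1-\epsilon/2)\log n$, and that $\theta$ is either $0$ or bounded away from $0$.

Take $\X$ uniform on the set $\cX$ of vectors of weight $b$ or $b+1$. Condition on $\X$, and let $J=\{i:\X\oplus\mathbf e_i\in\cX\}$. This is a community of $\X$, and $|J|\ge n/2$. For $i\in J$ we have $|\cF_i|=\Delta\ge n-1$, so $p\gamma=O(\log n/n)$. For distinct $i,j\in J$, the set $\cF_i\cap\cF_j$ has size $\binom{|J|-2}{d-2}$ in the homogeneity case and $\binom{n-2}{d-2}$ in the parity case. Hence
\begin{equation}\label{eq:shared}
p\gamma|\cF_i\cap\cF_j|\le2\lambda d/n\to0 .
\end{equation}
Let $L_i=P_{\X\oplus\mathbf e_i}/P_\X$ and $G_i=\min\{1,L_i\}$. We apply the second moment method to $\sum_{i\in J}G_i$.

\emph{First moment.} For $\theta=0$ we have $\ex\,G_i=(1-p)^\Delta\sim e^{-\lambda}$. For $\theta>0$ we have $L_i=w^{-2W_i}$. Tilt the law of each $\xi_E$ by the factor $w^{-\xi_E}/(1-p\gamma)$, and write $\widetilde\ex$ for the tilted expectation. The tilted variable is symmetric, with variance $p(1-\gamma)/(1-p\gamma)$. For a sum $W$ of $t$ copies,
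\begin{equation}\label{eq:tilt}
\ex\min\{1,w^{-2W}\}=(1-p\gamma)^t\;\widetilde\ex\,w^{-|W|}.
\end{equation}
With $x=\log w$ we have $(1-\gamma)x^2=x^2/\cosh x\le2\gamma$. For $t=\Delta$, Jensen's inequality therefore gives
\[
\widetilde\ex\,w^{-|W|}\ge\exp\Big(-x\sqrt{\widetilde\ex\,W^2}\Big)\ge\exp\Big(-\sqrt{2\lambda/(1-p\gamma)}\Big)=n^{-o(1)}.
\]
In both cases $M:=\sum_{i\in J}\ex\,G_i\ge n^{\epsilon/2-o(1)}$.

\emph{Second moment.} Write $L_i=L_i'L_{ij}$ and $L_j=L_j'L_{ij}$, where $L_{ij}$ is the factor contributed by $\cF_i\cap\cF_j$. The variables $L_i'$, $L_j'$ and $L_{ij}$ are independent. If $\theta=0$, then $L_{ij}$ is the indicator that no shared hyperedge is sampled. Otherwise $\ex\,L_{ij}=1$ and
\[
\ex\,L_{ij}^2=\Big(1+p\,\frac{(1-2\theta)^2}{\theta(1-\theta)}\Big)^{|\cF_i\cap\cF_j|}.
\]
In both cases \eqref{eq:shared} shows that $L_{ij}\to1$ in mean square. Moreover,
\[
\min\{1,L_{ij}\}\min\{1,L_i'\}\le G_i\le\max\{1,L_{ij}\}\min\{1,L_i'\},
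\]
and likewise for $j$. It follows that
\[
\ex\,G_iG_j\le\frac{\ex\big[\max\{1,L_{ij}\}^2\big]}{\big(\ex\min\{1,L_{ij}\}\big)^2}\;\ex\,G_i\;\ex\,G_j=(1+o(1))\,\ex\,G_i\;\ex\,G_j .
\]
Since $G_i\le1$, the variance of $\sum_{i\in J}G_i$ is at most $M+o(M^2)$.

Thus whp $\sum_{i\in J}L_i\ge n^{\epsilon/3}$, and then the posterior probability of $\X$ is at most $n^{-\epsilon/3}$. Any output is correct for at most two vectors, so the success probability is at most $2n^{-\epsilon/3}+o(1)$.

\subsection{Proof of Lemma~\ref{lem:exp}}\label{app:exp}

For integers $x>d$ put $\kappa_x=\log\frac x{x-d}$. We first check that $\kappa_x\binom xd$ is nondecreasing in $x$. We have $\binom{x+1}d=e^{\kappa_{x+1}}\binom xd$, and the claim follows from
\[
\kappa_x-\kappa_{x+1}\le\frac d{(x+1)(x-d)}\le\frac d{x+1}\cdot\frac d{x+1-d}\le\kappa_{x+1}\big(e^{\kappa_{x+1}}-1\big).
\]

Write $\kappa'=\kappa_{|A|}$, and let $R$ be the number of sampled hyperedges inside $A$. Then $\ex R\ge\nu\to\infty$ and $\kappa'\,\ex R\ge\kappa\nu\ge\Lambda$. So whp $R\ge(1-\delta)\ex R$, and we condition on such a value of $R$. Listed in random order, these hyperedges are a uniform sample without replacement from $\binom Ad$. Hence any $j$ specified ones all lie in a given family of density $y$ with probability at most $y^j$.

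Choose $c\in(0,\delta]$ with $h(c)\le\delta^2$, and let $i=\lceil\delta n/d\rceil$. Note that $i\kappa'\ge id/n\ge\delta$. For $T\subset A$ with $|T|=i$, the hyperedges that avoid $T$ have density $\binom{|A|-d}i/\binom{|A|}i\le e^{-i\kappa'}$. The probability that at most $cR$ of the $R$ hyperedges meet $T$ is therefore at most
\[
\binom R{\lfloor cR\rfloor}e^{-(1-c)i\kappa'R}\le e^{\delta^2R-(1-\delta)i\kappa'R}\le e^{-(1-2\delta)i\kappa'R}\le e^{-(1-3\delta)i\Lambda}.
\]
There are at most $(ed/\delta)^i$ choices of $T$, so the union bound is $\alpha^i\to0$, by \eqref{eq:alpha}. Thus whp every $T\subset A$ with $|T|\ge\delta n/d$ meets more than $cR$ of the hyperedges.

Define $\eta_0$ by $(2\eta_0)^{c/2}=1/2$. If $|T|\le\eta_0n$, the hyperedges inside $T$ have density at most $(2\eta_0)^d$. The probability that some such $T$ contains at least $cR/2$ of the $R$ hyperedges is at most
\[
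2^n\,2^R\,(2\eta_0)^{cdR/2}=2^{n+R-dR}\le2^{n-dR/2},
\]
which tends to $0$ by \eqref{eq:dnu}. So whp each $T$ in the statement splits at least $cR/2\ge c\nu/4$ hyperedges. Take $c_0=c/4$.

\subsection{Proof of Lemma~\ref{lem:far}}\label{app:far}

Write $\cC=\cC(\V)$ and $\cF=\cF(\V)$, and let $u$ be the size of the largest cell. A hyperedge belongs to $\cC$ exactly when it lies inside one cell, so $|\cC|\le4\binom ud$. Some cell adjacent to the largest has at least $k/2$ nodes, and the union of these two cells is a community of $\X$ or of $\V$. Thus
\[
|\cC|+|\cF|=|\cH(\X)\cup\cH(\V)|\ge\binom{u+\lceil k/2\rceil}d\ge\Big(1+\frac k{2n}\Big)^d\binom ud\ge\frac14e^{\eta d/3}|\cC| .
\]
Since $d\to\infty$, this gives the first claim. It also gives $2|\cC|\le|\cF|$. As $|\cF|+2|\cC|=|\cH(\X)|+|\cH(\V)|\ge2K$, we conclude that $|\cF|\ge K=\rho N$.

By Lemma~\ref{lem:basic}(b), the hyperedges outside $\cC$ contribute
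\[
\ex\exp\Big(\sum_{E\notin\cC}\imath_E(\V)\Big)\le\exp\Big(p\chi\big[\rho^2(N-|\cF|)-\rho(1-\rho)|\cF|\big]\Big)=e^{p\chi\rho(K-|\cF|)}\le1 .
\]
By Jensen's inequality, the bound $1$ still holds when the sum is multiplied by $s\in(0,1)$.

Now let $E\in\cC$. For $s=1$, Lemma~\ref{lem:basic}(b) gives $\ex\,e^{\imath_E(\V)}\le1+4p\gamma/q$. If $q\le1/16$, then $\theta\le1/16$ and $\gamma\ge1/2$, so $\ex\,e^{s\imath_E(\V)}\le1+pq^{-s}\le1+4p\gamma q^{-s}$. Multiplying the independent factors proves the second claim.

\subsection{Proof of Lemma~\ref{lem:cover}}\label{app:cover}

We may take $\theta=0$. Let $\X$ be a uniform balanced vector, with communities $A$ and $B$ of sizes $a$ and $b$. Let $\cE_1$ and $\cE_0$ be the sets of sampled hyperedges with measurements $1$ and $0$. Call a node \emph{uncovered} if it lies in no member of $\cE_1$. Let $u_A$ and $u_B$ count the uncovered nodes in $A$ and $B$.

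\emph{Many nodes are uncovered.} Put $R=\lfloor(1-\epsilon/2)(\log d)/\kappa\rfloor$. Then $R\to\infty$, and whp at most $R$ sampled hyperedges lie inside $A$. Since $\kappa=o(\log n)$, we have $a-d\to\infty$, and so $\binom ad\ge\binom a3$. Also $\nu\le R\le(a/d)\log d\le n$. Hence $p\to0$, and $R$ independent uniform members of $\binom Ad$ are distinct whp. We may therefore couple so that whp they include all sampled hyperedges inside $A$.

These $R$ independent hyperedges miss a given node of $A$ with probability $e^{-\kappa R}$. They miss two given nodes with probability
\[
\left(\frac{(a-d)(a-d-1)}{a(a-1)}\right)^R\le e^{-2\kappa R}.
\]
So the number of missed nodes has variance at most its mean, and the mean is $ae^{-\kappa R}\ge(a/d)\,d^{\epsilon/2}\to\infty$. The same argument applies to $B$. If $b=a-1$, we first add a dummy node to $B$ and sample the new hyperedges too, which can only cover more nodes. By Chebyshev's inequality, whp
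\begin{equation}\label{eq:uncov}
\min\{u_A,u_B\}\ge\frac a{3d}\,d^{\epsilon/2}.
\end{equation}

\emph{The zero measurements cannot resolve them.} Reveal to the decoder the labels of all covered nodes. Condition on these labels and on $\cE_1$; they determine $u_A$ and $u_B$. There are $\binom{u_A+u_B}{u_A}\ge2^{\min\{u_A,u_B\}}$ balanced completions. Each gives $\cE_1$ the same probability $p^{|\cE_1|}(1-p)^{K-|\cE_1|}$, so $\X$ is conditionally uniform among them.

Given $\X$, the set $\cE_0$ is independent of $\cE_1$. Its law is that of $\cE$ conditioned to avoid $\cH(\X)$. This law is at most $(1-p)^{-K}$ times the law of $\cE$, which does not depend on $\X$. As in Lemma~\ref{lem:basic}(e), the conditional success probability is at most
\[
2(1-p)^{-K}\,2^{-\min\{u_A,u_B\}}\le2\exp\Big(\frac{4a}d\log d\Big)\,2^{-\min\{u_A,u_B\}}.
\]
This tends to $0$ on the event \eqref{eq:uncov}.

\subsection{Proof of Lemma~\ref{lem:bias}}\label{app:bias}

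We have $\beta(\V)=\ex(-1)^{|E\cap S|}$, where $E$ is a uniform hyperedge and $S$ is the support of $\V\oplus\X$. Complementing $E$ or $S$ changes at most the sign. So we may assume $|S|=k$ and $d=\bar d$.

(a) The hypergeometric variable $|E\cap S|$ is distributed as a sum of independent ${\sf Bern}(p_j)$ variables~\cite{VM}. Here is a short proof. Its generating polynomial in $y$ is proportional to the coefficient of $x^{n-d}$ in $(x+y)^k(x+1)^{n-k}$. By the Gauss--Lucas theorem, this coefficient can vanish only if $0$ lies on the segment joining $-y$ and $-1$. So all its zeros are real and nonpositive, and it factors into Bernoulli generating functions.

Since $(1-2p_j)^2=1-4p_j(1-p_j)$, we obtain
\[
|\beta(\V)|=\prod_j|1-2p_j|\le\exp\big(-2\Var|E\cap S|\big).
\]
Finally, $\Var|E\cap S|=t\,(1-\frac kn)\frac{n-d}{n-1}$.

(b) The number $N\beta(\V)$ is the coefficient of $y^d$ in $(1-y)^k(1+y)^{n-k}=(1-y^2)^k(1+y)^{n-2k}$. Hence, for every $y>0$,
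\[
N|\beta(\V)|\le y^{-d}(1+y^2)^k(1+y)^{n-2k}\le y^{-d}\exp\big(ny^2/2+4\zeta ny\big).
\]
Take $y=d/(4\zeta n)$ and use $N\ge(n/d)^d$. This gives $|\beta(\V)|\le(4\zeta e^{1+o(1)})^d\le(12\zeta)^d$.

\subsection{Proof of Lemma~\ref{lem:risk}}\label{app:risk}

The quantity $r(t)$ is the Bayes error for deciding a uniform bit from $t$ independent observations, each erased with probability $1-p$ and otherwise flipped with probability $\theta$. So it is nonincreasing in $t$. Since $\Pr(W=-j)=w^{-2j}\Pr(W=j)$, identity \eqref{eq:tilt} gives
\[
r(t)=\tfrac12\,\ex\min\{1,w^{-2W}\}=\tfrac12(1-p\gamma)^t\;\widetilde\ex\,w^{-|W|}.
\]
Under the hypotheses $p=O(\log n/n)$, so $(1-p\gamma)^t\sim e^{-p\gamma t}$. The tilted variance of $W$ is $\tilde v\sim\frac{1-\gamma}\gamma\log n$. By Fourier inversion,
\[
\widetilde\Pr(W=j)=\frac1{2\pi}\int_{-\pi}^\pi\Big(1-\frac{\tilde v}t(1-\cos u)\Big)^t\cos(ju)\,du .
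\]
The power lies between $0$ and $e^{-\tilde v(1-\cos u)}$. Substituting $u=y/\sqrt{\tilde v}$ shows that $\sqrt{2\pi\tilde v}\;\widetilde\Pr(W=j)$ is bounded uniformly in $j$ and tends to $1$ for each fixed $j$. By dominated convergence,
\[
\sqrt{2\pi\tilde v}\;\widetilde\ex\,w^{-|W|}\to\sum_{j\in\mathbb Z}w^{-|j|}=\frac{w+1}{w-1}=\sqrt{\frac{2-\gamma}\gamma}.
\]
Combining these estimates gives the constant $c_\theta$.

\subsection{Proof of Lemma~\ref{lem:decouple}}\label{app:decouple}

Let $T_0=\mathbb I\{\imath(\X)\ge\tau'\}$ and $T_i=\phi(W_i)$ for $1\le i<n$. These are nondecreasing functions of $(\xi_E)$ with values in $[0,1]$. The function $\sum_{i<j}T_i-\prod_{i<j}T_i$ is also nondecreasing. Harris' inequality thus gives $\Cov(T_j,\prod_{i<j}T_i)\le\sum_{i<j}\Cov(T_i,T_j)$. By induction we obtain an inequality of Newman's type~\cite{New}:
\begin{equation}\label{eq:newman}
\ex\prod_{i=0}^{n-1}T_i\le\prod_{i=0}^{n-1}\ex\,T_i+\sum_{0\le i<j<n}\Cov(T_i,T_j).
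\end{equation}

\emph{The product.} The communities of $\X$ have sizes $n/2+O(n^{1/4})$, and $d=O(\log n)$. So $|\cF_i|/\Delta=1+O(dn^{-3/4})$, and $p\gamma|\cF_i|=\lambda+o(1)$. By Lemma~\ref{lem:risk},
\[
r_i:=1-\ex\,T_i\sim\mu/n=n^{-1+o(1)}\qquad(1\le i<n).
\]
In the homogeneity case we also have $|\cH(\X)|/K=1+O(dn^{-3/4})$. Thus $p(|\cH(\X)|-K)=O(n^{1/4}\log n)$, by \eqref{eq:lamlower}. In both models, then, the mean and variance of $\imath(\X)$ differ from $mI$ and $\sigma^2$ by $O(n^{1/4}\log n)$. Since $\sigma^2=\Omega(n)$, the Berry--Esseen theorem gives $\ex\,T_0=\Phi(z)+o(1)$. So the product in \eqref{eq:newman} is $e^{-\mu}\Phi(z)+o(1)$.

\emph{Two nodes.} Let $1\le i<j<n$ and $f=|\cF_i\cap\cF_j|$. Only an $O(d/n)$ fraction of $\cF_i$ contains $j$, so $pf=O(\log^2n/n)$. Let $\mathcal N$ be the event that no member of $\cF_i\cap\cF_j$ is sampled. Given $\mathcal N$, the variables $W_i$ and $W_j$ are independent. Therefore
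\[
\ex[(1-T_i)(1-T_j);\mathcal N]\le\frac{r_ir_j}{\Pr(\mathcal N)}\le r_ir_j+n^{-3+o(1)}.
\]
On the complement we use $1-\phi(x)\le w^{-x}$, which gives
\[
\ex[(1-T_i)(1-T_j);\mathcal N^c]\le(1-p\gamma)^{|\cF_i|+|\cF_j|-2f}\big((1+pw^2)^f-1\big)\le n^{-3+o(1)}.
\]
Thus $\Cov(T_i,T_j)\le n^{-3+o(1)}$, and these terms sum to $o(1)$.

\emph{One node and the information density.} We have
\[
\Cov(T_0,T_i)=\ex\Big[(1-T_i)\big(\ex\,T_0-\ex[T_0\mid\xi_E,\,E\in\cF_i]\big)\Big].
\]
Since $p|\cF_i|=O(\log n)$, the event $|\cF_i\cap\cE|>\log^2n$ has probability $O(n^{-2})$. Outside this event, the conditioning changes the mean of $\imath(\X)$ by $O(\log^2n)$ and its variance by $O(\log n)$. By the Berry--Esseen theorem, it changes the expectation of $T_0$ by $O(\log^2n/\sqrt n)$. Hence $\Cov(T_0,T_i)\le n^{-3/2+o(1)}$, and these terms also sum to $o(1)$. The lemma follows from \eqref{eq:newman}.

\end{document}
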